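\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of asymptotic stability for $N$ separating solitons of NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rodnianski, Schlag and Soffer on asymptotic stability and scattering for $N$ separating solitons of NLS in dimension $n\ge3$. The only dispersive estimates we use are those of the free Schr\"odinger group.
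\end{abstract}

\section{Introduction}

For suitable focusing nonlinearities $\beta$, the equation
\begin{equation}\label{nls}
i\pa_t\psi+\tfrac12\Delta\psi+\beta(|\psi|^2)\psi=0,\qquad x\in\R^n,\quad n\ge3,
\end{equation}
has standing waves $e^{i\alpha^2t/2}\phi_\alpha(x)$. Here $\alpha>0$ and $\phi_\alpha$ is a localized solution of
\begin{equation}\label{ell}
\tfrac12(\Delta-\alpha^2)\phi+\beta(\phi^2)\phi=0,
\end{equation}
see Strauss~\cite{Str} and Berestycki, Lions~\cite{BL}. The symmetries of \eqref{nls} turn these into a $(2n+2)$-parameter family of solitons. A sum of solitons that move apart solves \eqref{nls} up to a small error. It is called {\em asymptotically stable} if every nearby solution resolves, as $t\to\infty$, into slightly different solitons and a free wave.

The study of this question for one soliton builds on the linear theory of Weinstein~\cite{W}. It was carried out by Soffer, Weinstein~\cite{SW} in the presence of a potential, by Buslaev, Perelman~\cite{BP} on the line, and by Cuccagna~\cite{Cuc} for $n\ge3$. For $N$ solitons and $n\ge 3$, asymptotic stability is due to Rodnianski, Schlag, Soffer~\cite{RSS1} and, in other norms, to Perelman~\cite{Per}. Related later work includes the Strichartz estimates of Deng, Soffer, Yao~\cite{DSY} and the stability theorems of Chen, Jendrej~\cite{CJ} for Klein--Gordon equations and of Chen, Moutinho~\cite{CM} for one-dimensional NLS.

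Both \cite{RSS1} and \cite{Per} start from a dispersive estimate for the linearization at one soliton, and then develop a theory of several moving matrix potentials. In \cite{RSS1} this is the channel decomposition of the companion paper~\cite{RSS2}. It is applied to a Hamiltonian built from the limiting soliton parameters, which in turn have to be found by iteration. In \cite{Per} it is a multiple scattering expansion for adiabatic propagators. We prove the theorems of \cite{RSS1} without either theory, and without the dispersive estimate for one soliton. The argument has three ingredients.

{\em Damping replaces orthogonality.} Write $\psi$ as a sum of solitons plus a remainder $R$. We let the soliton parameters deviate from free motion at a rate equal to the root space component of $R$. This is an explicit ODE, so no implicit function theorem is involved. Its effect is to replace each linearized operator $\cL$ by $\cL-P$, where $P$ projects onto the root space. The new operator has no eigenvalue in the closed right half-plane, and the linear estimate holds with no side conditions on $R$.

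{\em Compactness replaces charge transfer theory.} Suppose the linear estimate fails for increasingly separated solitons. We recenter at a point of space-time where the weighted norm is nearly attained. At most one soliton survives in the limit, and it moves freely. The limit of $R$ is a bounded solution on $(-\infty,0)$ with no incoming wave, and Plancherel's theorem in time shows that it vanishes. Local smoothing makes the convergence strong, which gives a contradiction.

{\em The norms are built from unit cubes.} Since $H^s$ of a cube is an algebra, all nonlinear estimates follow from Taylor's formula.

Each of these ideas has precedents. Proving asymptotic stability by compactness and a Liouville theorem is the strategy of Martel and Merle~\cite{MM} for gKdV; we apply it to a linear inequality. We follow Beceanu~\cite{Bec} in treating Duhamel's formula as a convolution equation in time with an integrable kernel, and in removing the point spectrum by a finite rank correction. Enforcing a constraint by relaxation is Baumgarte's device~\cite{Bau}, and a phase defined by a relaxation ODE is used for stochastic fronts in~\cite{KS}. Local smoothing already controls the high frequency interaction of the potentials in~\cite{RSS2}. The treatment of embedded frequencies in Lemma~\ref{lem:inv} is Agmon's~\cite{Ag}; see~\cite{ES} for matrix operators. Section~\ref{sec:ver} follows the perturbative idea of~\cite{RSS1}. No result of \cite{RSS1}, \cite{RSS2}, \cite{Per} or \cite{Cuc} is used.

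The paper is organized as follows.

{\bf Section 2} states the theorems and explains their hypotheses.

{\bf Sections 3 and 4} introduce the projection $P$ and the modulation equations.

{\bf Section 5} states the linear estimate.

{\bf Sections 6 and 7} deduce decay, convergence of the parameters, and scattering.

{\bf Section 8} proves the linear estimate.

{\bf Section 9} checks the hypotheses for the ground states of a particular class of nonlinearities.

\section{Statement of results}

Throughout, $\beta\in C^\infty([0,\infty);\R)$, $\beta(0)=0$, and $s>n/2$ is an integer. For a path $\sigma=(\sigma_1,\dots,\sigma_N)$ with $\sigma_j(t)=(v_j,D_j,\gamma_j,\alpha_j)(t)$, set
\begin{equation}\label{wj}
\begin{split}
w_j(t,x;\sigma)&=\exp\Big(iv_j(t)\cdot x-\frac i2\int_0^t(|v_j|^2-\alpha_j^2)\,d\tau+i\gamma_j(t)\Big)\,\phi_{\alpha_j(t)}(x-y_j(t)),\\
y_j(t)&=\int_0^tv_j\,d\tau+D_j(t).
\end{split}
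\end{equation}
If $\sigma$ is constant, these are exact solitons. Given constant parameters $\sigma^0$, we consider the data
\begin{equation}\label{data}
\psi(0)=\sum_{j=1}^Nw_j(0,\cdot\,;\sigma^0)+R_0,\qquad \|R_0\|_Y:=\sum_{k=0}^s\|\nabla^kR_0\|_{L^1\cap L^2}<\epsilon,
\end{equation}
subject to the {\em separation condition}
\begin{equation}\label{sep}
|D^0_j+tv^0_j-D^0_k-tv^0_k|\ge L+ct\qquad\text{for all } t\ge0,\ j\ne k.
\end{equation}

The first theorem concerns the nonlinearities
\begin{equation}\label{betatheta}
\beta_\theta(u^2)=u^{p-1}\frac{f(u^2)}{\theta+f(u^2)},\qquad C_1u^{r+1}\le f(u^2)\le C_2u^{r+1},\qquad u^2|f'(u^2)|\le C_2f(u^2),
\end{equation}
where $u>0$, $1<p<1+\frac4n$, $r>-1$, and $f$ is such that $\beta_\theta$ is smooth on $[0,\infty)$.

\begin{theorem}\label{thm:1}
Fix $\alpha_1^0,\dots,\alpha_N^0>0$. Let $\beta=\beta_\theta$ with $\theta>0$ sufficiently small, and let the profiles be the positive radial variational ground states. Suppose that at each $\alpha_j^0$ the operator $H$ in \eqref{H} has no eigenvalue other than $0$ and no threshold resonance. Then, given $c,v_*>0$, there are $\epsilon,L_0,\kappa,C>0$ with the following property.

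Assume \eqref{data} and \eqref{sep} with $L\ge L_0$ and $|v_j^0|\le v_*$, and put $\eta=\|R_0\|_Y+e^{-\kappa L/2}$. Then the solution $\psi$ of \eqref{nls} exists in $H^s$ for all $t\ge0$, and there is an admissible path $\sigma(t)$ with $\sigma(0)=\sigma^0$ such that
\begin{gather}
\Big\|\psi(t)-\sum_jw_j(t,\cdot\,;\sigma)\Big\|_{L^\infty}\le C\eta(1+t)^{-\frac n2},\label{decay}\\
|\dot v_j|+|\dot D_j|+|\dot\alpha_j|+(1+t)^{-1}|\dot\gamma_j+D_j^0\cdot\dot v_j|\le C\eta(1+t)^{-n}.\label{param}
\end{gather}
Moreover, with $\sigma^\infty$ as in \eqref{siginf}, there is $u_0\in H^s$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\Big\|\psi(t)-\sum_jw_j(t,\cdot\,;\sigma^\infty)-e^{\frac{it}2\Delta}u_0\Big\|_{H^s}=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
The same conclusions hold for every smooth $\beta$ with $\beta(0)=0$ and all profiles, ground states or not, that satisfy \eqref{prof}, the convexity condition \eqref{conv}, and the spectral assumption below.
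\end{theorem}

We now explain the terms used in these statements.

{\bf The profiles:}\ \ For $\alpha$ in a compact interval $I_j\subset(0,\infty)$ centered at $\alpha_j^0$, we are given real solutions $\phi_\alpha$ of \eqref{ell}. The family may depend on $j$, although the notation does not show this. As in \cite{RSS1}, it is smooth in $(x,\alpha)$ and exponentially localized. Precisely, for some $\kappa>0$,
\begin{equation}\label{prof}
|\nabla^k\pa_\alpha^l\phi_\alpha(x)|\le C_ke^{-2\kappa|x|},\qquad k\ge0,\quad l\le2,\quad\alpha\in I_j.
\end{equation}

{\bf Admissible paths:}\ \ These are $C^1$ paths that stay near $\sigma^0$, converge as $t\to\infty$, and satisfy $\int_0^\infty\int_t^\infty(|\dot v_j|+|\dot\alpha_j|)\,d\tau\,dt<\infty$. Admissibility follows from \eqref{param}. Here, as in \cite{RSS1}, the constant in the bound for $\gamma_j$ depends on $D_j^0$, because $\gamma_j$ is a phase measured at the origin. The limiting parameters are $v_j^\infty=v_j(\infty)$, $\alpha_j^\infty=\alpha_j(\infty)$, and
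\begin{equation}\label{siginf}
D_j^\infty=D_j(\infty)-\int_0^\infty\!\!\int_t^\infty\dot v_j\,d\tau\,dt,\qquad
\gamma_j^\infty=\gamma_j(\infty)+\int_0^\infty\!\!\int_t^\infty(v_j\cdot\dot v_j-\alpha_j\dot\alpha_j)\,d\tau\,dt.
\end{equation}

{\bf Convexity condition:}\ \ We require
\begin{equation}\label{conv}
\int\phi_\alpha\,\pa_\alpha\phi_\alpha\,dx>0\qquad\text{at }\alpha=\alpha_j^0.
\end{equation}
After shrinking $I_j$, this holds on all of $I_j$.

{\bf Spectral assumption:}\ \ With $\sigma_3={\rm diag}(1,-1)$ and $\phi=\phi_\alpha$, let
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=\tfrac12(\Delta-\alpha^2)\sigma_3,\qquad V=\begin{pmatrix}V_1&V_2\\-V_2&-V_1\end{pmatrix},
\end{equation}
where $V_2=\beta'(\phi^2)\phi^2$ and $V_1=\beta(\phi^2)+V_2$. It acts on $L^2(\R^n;\C^2)$ with domain $H^2$. At each $\alpha=\alpha_j^0$ we assume:
\begin{itemize}
\item $0$ is the only eigenvalue of $H$, embedded or not, and $\dim\ker H=n+1$;
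\item $\pm\alpha^2/2$ are not resonances. That is, if $HZ=\pm\frac{\alpha^2}2Z$ and $(1+|x|)^{-a}Z\in L^2$ for all $a>\frac12$, then $Z\in L^2$.
\end{itemize}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{RSS1}. The standing bounds on $\beta^{(\ell)}$ in that paper imply that $\beta$ is smooth up to $0$ and that $\beta(0)=0$. Its assumption that the root space of $H$ has dimension $2n+2$ gives $\dim\ker H=n+1$, by Lemma~\ref{lem:root} and \eqref{jordan}. We do not need its growth condition on $\beta$, its linear stability hypothesis, or any relation between $\epsilon$ and $L$. The same paper mentions, without a detailed proof, a variant in which large relative velocities replace \eqref{sep}. We do not treat that variant; for colliding solitons see \cite{Per}.
\end{remark}

Implicit constants may depend on $n,N,s,\beta,c,v_*$ and the profiles. They never depend on time, on $L$, or on the positions and phases of the solitons.

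\section{The root space}

Put $F(z)=\beta(|z|^2)z$ and view it as a smooth map of $\R^2$. Then $F$, $F'$ and $F''$ vanish at $0$. We use the real pairing $\la f,g\ra=\re\int f\bar g$ and the real-linear operator
\[
\cL=\tfrac i2(\Delta-\alpha^2)+iF'(\phi_\alpha).
\]
Its complexification under $f\mapsto(f,\bar f)$ is $iH$. Let $\cN$ be the real span of the $2n+2$ components $e_a$ of
\[
e=(i\phi,\ ix\phi,\ -\nabla\phi,\ \pa_\alpha\phi).
\]
Equation \eqref{ell} and its derivatives in $x$ and $\alpha$ give
\begin{equation}\label{jordan}
\cL(i\phi)=0,\qquad\cL(\nabla\phi)=0,\qquad\cL(ix\phi)=-\nabla\phi,\qquad\cL(\pa_\alpha\phi)=i\alpha\phi .
\end{equation}

\begin{lemma}\label{lem:root}
For $\alpha\in I_j$ there are unique $e_a^*\in i\cN$ with $\la e_a,e_b^*\ra=\delta_{ab}$, and they are $C^1$ in $\alpha$. The projection $Pf=\sum_a\la f,e_a^*\ra e_a$ onto $\cN$ commutes with $\cL$ on tempered distributions, and $\cL^2P=0$.
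\end{lemma}

\begin{proof}
The number $\la e_a,ie_b\ra$ vanishes if $e_a,e_b$ are both real or both imaginary. The remaining block pairs $(\phi,x\phi)$ with $(\pa_\alpha\phi,\nabla\phi)$. It is triangular and invertible, because
\[
\int\phi\,\pa_\alpha\phi\ne0,\qquad\int\phi\nabla\phi=0,\qquad\int x_k\phi\,\pa_l\phi=-\tfrac12\delta_{kl}\|\phi\|_2^2.
\]
This gives the dual basis. By \eqref{jordan}, $\cL\cN\subset\cN$ and $\cL^2\cN=0$. Since $-i\cL$ is symmetric, $\cL^*(if)=-i\cL f$, so that $\cL^*(i\cN)\subset i\cN$. Hence $\cL$ preserves both the range and the kernel of $P$.
\end{proof}

Under the spectral assumption, the $n+1$ independent functions $i\phi,\pa_k\phi$ span the kernel of $\cL$ at $\alpha=\alpha_j^0$. After complexification this gives $\ker H\subset\Ran P$.

\section{Modulation equations}

It is convenient to measure the phase of a soliton at its center. For $q=(\Theta,v,y,\alpha)$ let
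\[
T_qf(x)=e^{i\Theta+iv\cdot(x-y)}f(x-y),\qquad w_q=T_q\phi_\alpha.
\]
The {\em defect} of a $C^1$ path $q(t)$ is the vector $m=(m_\Theta,m_v,m_y,m_\alpha)$ defined by
\begin{equation}\label{defect}
\dot\Theta=\tfrac12(|v|^2+\alpha^2)+v\cdot m_y+m_\Theta,\qquad\dot v=m_v,\qquad\dot y=v+m_y,\qquad\dot\alpha=m_\alpha .
\end{equation}
Paths $\sigma_j$ and $q_j$ determine each other through \eqref{wj} and $\Theta_j=v_j\cdot y_j-\frac12\int_0^t(|v_j|^2-\alpha_j^2)+\gamma_j$. Under this correspondence $w_j=w_{q_j}$, and the defect of $q_j$ is
\begin{equation}\label{msigma}
m_j=(\dot\gamma_j+\dot v_j\cdot y_j,\ \dot v_j,\ \dot D_j,\ \dot\alpha_j).
\end{equation}

Write $\cD=\pa_t-\frac i2\Delta$ and $S(t)=e^{it\Delta/2}$. Direct differentiation gives
\begin{equation}\label{frame}
\cD\,T_qf=T_q\Big[\pa_tf-\tfrac i2(\Delta-\alpha^2)f+i(m_\Theta+m_v\cdot x)f-m_y\cdot\nabla f\Big].
\end{equation}
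In particular $\cD w_q=iF(w_q)+T_q(m\cdot e)$.

Since $H^s$ is an algebra, the equation $\cD\psi=iF(\psi)$ has a unique maximal solution $\psi\in C([0,T^*);H^s)$, and its norm is unbounded if $T^*<\infty$. We put $W=\sum_jw_{q_j}$ and $R=\psi-W$, and {\em define} the paths $q_j$ by \eqref{defect} together with
\begin{equation}\label{mod}
m_{j,a}=\big\la R,\,T_{q_j}e_a^*(\alpha_j)\big\ra ,\qquad\text{that is,}\qquad m_j\cdot e=P\,T_{q_j}^{-1}R.
\end{equation}
The initial values are those given by $\sigma^0$, so $R(0)=R_0$. As $\psi$ is already known, this is an ODE for $(q_1,\dots,q_N)$ whose right-hand side is continuous in $t$ and $C^1$ in the unknowns. It has a unique local solution. The solution can be continued as long as $t<T^*$, the $q_j$ stay bounded, and each $\alpha_j$ stays away from the ends of $I_j$.

Subtracting the equations for $w_{q_j}$ from the equation for $\psi$, we obtain
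\begin{equation}\label{Req}
\cD R=\sum_jB_{q_j}R+G,
\end{equation}
where
\[
B_q=iF'(w_q)-T_qPT_q^{-1},\qquad G=iF(W+R)-i\sum_j\big(F(w_{q_j})+F'(w_{q_j})R\big).
\]
By gauge invariance of $F$, we have $B_q=T_qBT_q^{-1}$ with $B=iF'(\phi_\alpha)-P$.

\section{Estimates for the linearized problem}

Let $Q$ run over the unit lattice cubes. For $f\in H^s_{\rm loc}$ define the Wiener amalgam norms
\[
\|f\|_{X^1}=\sum_Q\|f\|_{H^s(Q)},\qquad\|f\|_{X^\infty}=\sup_Q\|f\|_{H^s(Q)}.
\]
Then $X^1\subset Y\subset H^s\subset X^\infty\subset L^\infty$. Conservation of the $H^s$ norm for $t\le1$, and the bound $\|S(t)\|_{L^1\to L^\infty}\les t^{-n/2}$ for $t\ge1$, give
\begin{equation}\label{disp}
\|S(t)f\|_{X^\infty}\les(1+t)^{-\frac n2}\|f\|_Y,\qquad t\ge0 .
\end{equation}
Let $|v|\le v_*+1$ and $\alpha\in I_j$. By \eqref{prof}, the functions $w_q$, $F'(w_q)$, $T_qe_a$ and $T_qe_a^*$ have $H^s(Q)$ norm $\les e^{-\kappa\,\dist(y,Q)}$. Since $H^s(Q)$ is an algebra,
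\begin{equation}\label{Bloc}
\|B_qf\|_{H^s(Q)}\les e^{-\kappa\,\dist(y,Q)}\|f\|_{X^\infty},\qquad\text{and so}\qquad\|B_qf\|_{X^1}\les\|f\|_{X^\infty}.
\end{equation}

The next theorem says that $R$ decays as fast as the free wave that drives it. Its proof is in Section~\ref{sec:lin}.

\begin{theorem}\label{thm:lin}
Under the hypotheses of Theorem~\ref{thm:2} there is $\delta\in(0,1)$ with the following property. Let $T<\infty$, and let $q_1,\dots,q_N$ be any $C^1$ paths on $[0,T]$ with
\begin{equation}\label{slow}
|m_j|\le\delta,\qquad|\alpha_j-\alpha_j^0|\le\delta,\qquad|v_j|\le v_*+1,\qquad|y_j-y_k|\ge\delta^{-1}\quad(j\ne k).
\end{equation}
If $R,U\in C([0,T];H^s)$ satisfy
\begin{equation}\label{volt}
R(t)=U(t)+\int_0^tS(t-\tau)\sum_jB_{q_j(\tau)}R(\tau)\,d\tau,
\end{equation}
then, with $\omega(t)=(1+\delta t)^{n/2}$,
\[
\sup_{[0,T]}\omega(t)\|R(t)\|_{X^\infty}\le\delta^{-1}\sup_{[0,T]}\omega(t)\|U(t)\|_{X^\infty}.
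\]
\end{theorem}

\section{Solving the $R$ equation}

\subsection{Algebra estimates}

\begin{lemma}\label{lem:G}
Let $|v_j|\le v_*+1$, $\alpha_j\in I_j$, $\|R\|_{X^\infty}\le1$, and $d=\min_{j\ne k}|y_j-y_k|$. Then
\begin{align}
\|G\|_{X^\infty}&\les\|R\|_{X^\infty}^2+e^{-\kappa d/2},\label{Ginf}\\
\|G\|_{X^1}&\les\|R\|_{X^\infty}^2+\|R\|_{X^\infty}\|R\|_{H^s}^2+e^{-\kappa d/2}.\label{G1}
\end{align}
\end{lemma}

\begin{proof}
Fix $Q$ and put $a=\|R\|_{H^s(Q)}$, $b_j=\|w_{q_j}\|_{H^s(Q)}$. Composition with a smooth function maps bounded subsets of the algebra $H^s(Q)$ to bounded subsets. Since $F''(0)=0$, Taylor's formula with integral remainder gives
\[
\|F(W+R)-F(W)-F'(W)R\|_{H^s(Q)}\les\Big(a+\sum_jb_j\Big)a^2 .
\]
For $\Phi=F$ or $F'$ we have $\Phi(0)=0$, and hence
\[
\Phi(f+g)-\Phi(f)-\Phi(g)=\int_0^1\!\!\int_0^1\Phi''(\tau f+\tau'g)(f,g)\,d\tau\,d\tau'.
\]
By induction on $N$, $\|\Phi(W)-\sum_j\Phi(w_{q_j})\|_{H^s(Q)}\les\sum_{j\ne k}b_jb_k$. Altogether
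\[
\|G\|_{H^s(Q)}\les a^3+a^2\sum_jb_j+\sum_{j\ne k}b_jb_k .
\]
Now take the supremum or the sum over $Q$. Use $\sum_Qa^2=\|R\|_{H^s}^2$, $\sum_Qb_j\les1$, and $\sum_Qb_jb_k\les e^{-\kappa d/2}$ for $j\ne k$.
\end{proof}

\subsection{The bootstrap}

\begin{prop}\label{prop:boot}
If $\epsilon$ is small and $L_0$ is large, then $\psi$ and the paths $q_j$ exist for all $t\ge0$, and
\begin{equation}\label{boot}
\|R(t)\|_{X^\infty}+\|\cD R(t)\|_{H^s}\les\eta(1+t)^{-\frac n2},\qquad d(t)\ge L+\tfrac12ct .
\end{equation}
\end{prop}

\begin{proof}
On the common interval of existence let
\[
M=M(T)=\sup_{0\le t\le T}\Big(\|R(t)\|_{H^s}+(1+t)^{\frac n2}\|R(t)\|_{X^\infty}\Big).
\]
Suppose $M\le\delta_1$, where $\delta_1$ is a small constant. By \eqref{mod}, $|m_j(t)|\les\|R(t)\|_\infty\les M(1+t)^{-n/2}$. This is integrable, so \eqref{defect} gives
\[
|v_j-v_j^0|+|\alpha_j-\alpha_j^0|\les M,\qquad|y_j(t)-D_j^0-tv_j^0|\les Mt .
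\]
Hence, for small $\delta_1$ and $L\ge\delta^{-1}$, each $\alpha_j$ stays in the middle half of $I_j$, $d(t)\ge L+ct/2$, and \eqref{slow} holds. Then \eqref{G1} yields
\[
\|G(t)\|_{X^1}\les(\eta+M^2)(1+t)^{-\frac n2}.
\]

By \eqref{Req}, equation \eqref{volt} holds with $U(t)=S(t)R_0+\int_0^tS(t-\tau)G(\tau)\,d\tau$. From \eqref{disp} and
\[
\int_0^t(1+t-\tau)^{-\frac n2}(1+\tau)^{-\frac n2}\,d\tau\les(1+t)^{-\frac n2}
\]
we get $\|U(t)\|_{X^\infty}\les(\eta+M^2)(1+t)^{-n/2}$. Theorem~\ref{thm:lin} gives the same bound for $\|R(t)\|_{X^\infty}$. Then \eqref{Req} and \eqref{Bloc} give it for $\|\cD R(t)\|_{H^s}$. Integrating the latter in time, we find $\|R(t)\|_{H^s}\les\eta+M^2$.

We have shown that $M\le\delta_1$ implies $M\le C_0(\eta+M^2)$. Decrease $\delta_1$ so that $C_0\delta_1\le\frac12$; then $M\le\delta_1$ implies $M\le2C_0\eta$. The function $M(T)$ is continuous and $M(0)\les\eta$. For small $\eta$, therefore, $M\le2C_0\eta$ on the whole interval of existence. This keeps $\|\psi\|_{H^s}$ bounded and the $q_j$ bounded on bounded intervals, so that interval is $[0,\infty)$.
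\end{proof}

This proves \eqref{decay}.

\section{Solving the modulation equations and scattering}

The damping makes the defects decay twice as fast as $R$.

\begin{lemma}\label{lem:m}
For all $t\ge0$ and all $j$, one has $|m_j(t)|\les\eta(1+t)^{-n}$.
\end{lemma}

\begin{proof}
We drop the index $j$. Since $i\Delta$ is skew-symmetric, \eqref{mod} gives
\[
\dot m_a=\la\cD R,T_qe_a^*\ra+\la R,\cD T_qe_a^*\ra.
\]
Insert \eqref{Req} in the first term and \eqref{frame} in the second. The other solitons contribute $O(e^{-\kappa d/2})$ by \eqref{Bloc}, and $G$ contributes $O(\|G\|_{X^\infty})$. The terms of \eqref{frame} that contain $m$, including $\pa_te_a^*=m_\alpha\pa_\alpha e_a^*$, contribute $O(|m|\,\|R\|_\infty)=O(\|R\|_\infty^2)$. By \eqref{Ginf} and \eqref{boot} we are left with
\[
\dot m_a=\big\la(\cL-P)T_q^{-1}R,\,e_a^*\big\ra+O\big(\eta(1+t)^{-n}\big).
\]
Now $P(\cL-P)T_q^{-1}R=(\cL-1)(m\cdot e)$ by Lemma~\ref{lem:root} and \eqref{mod}. So \eqref{jordan} shows that, up to errors $O(\eta(1+t)^{-n})$,
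\[
\dot m_v=-m_v,\qquad\dot m_\alpha=-m_\alpha,\qquad\dot m_y=-m_y+m_v,\qquad\dot m_\Theta=-m_\Theta+\alpha m_\alpha .
\]
Integrate these equations in the order listed, using $|m(0)|\les\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Lemma~\ref{lem:m}, \eqref{msigma} and the bound $|y_j(t)-D_j^0|\les t$ give \eqref{param}. As $n\ge3$, the path $\sigma$ is admissible and the integrals in \eqref{siginf} converge.

Let $q_j^\infty(t)$ be the path corresponding to the constant parameters $\sigma_j^\infty$. Then $|v_j-v_j^\infty|+|\alpha_j-\alpha_j^\infty|=O(t^{1-n})$. By \eqref{siginf},
\begin{gather*}
y_j(t)-y_j^\infty(t)=O(t^{2-n}),\\
\gamma_j(t)-\frac12\int_0^t(|v_j|^2-\alpha_j^2)\,d\tau=\gamma_j^\infty-\frac t2\big(|v_j^\infty|^2-(\alpha_j^\infty)^2\big)+O(t^{2-n}).
\end{gather*}
Since $y_j=O(t)$, also $v_j\cdot y_j-v_j^\infty\cdot y_j^\infty=O(t^{2-n})$. Thus $q_j(t)-q_j^\infty(t)\to0$, and so $w_j(t,\cdot\,;\sigma)-w_j(t,\cdot\,;\sigma^\infty)\to0$ in $H^s$. Finally, \eqref{boot} shows that
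\[
S(-t)R(t)=R_0+\int_0^tS(-\tau)\cD R(\tau)\,d\tau
\]
converges in $H^s$ to some $u_0$. This proves \eqref{scat}.
\end{proof}

\section{The linearized problem}\label{sec:lin}

It remains to prove Theorem~\ref{thm:lin}. The first two subsections concern a single soliton at rest, with $\alpha=\alpha_j^0$. In them we complexify, so that $\cL$ becomes $iH$ and $B$ becomes $iV-P$.

\subsection{The spectral properties}

Let $\rho(x)=(1+|x|^2)^{-n/2}$, and define operators on $L^2(\R^n;\C^2)$ by
\[
K(t)=\rho\,e^{itH_0}B\rho^{-1}=(\rho\,e^{itH_0}\rho)(\rho^{-1}B\rho^{-1}),\qquad t>0.
\]
The second factor is bounded. Since $\rho\in L^2$, the explicit kernel of $S(t)$ shows that the first factor is Hilbert--Schmidt, depends continuously on $t>0$, and has norm $\les t^{-n/2}$. Its operator norm is also at most $1$. Thus $K(t)$ is compact, norm continuous, and
\begin{equation}\label{Kdec}
\|K(t)\|\les(1+t)^{-\frac32}.
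\end{equation}
It follows that $\widehat K(z)=\int_0^\infty e^{-zt}K(t)\,dt$ is compact and norm continuous for $\re z\ge0$, and holomorphic for $\re z>0$. By the Riemann--Lebesgue lemma, $\|\widehat K(z)\|\to0$ as $|z|\to\infty$ in this half-plane.

\begin{lemma}\label{lem:inv}
The operator $1-\widehat K(z)$ is invertible for $\re z\ge0$, and its inverse is uniformly bounded there.
\end{lemma}

\begin{proof}
By the preceding remarks and the Fredholm alternative, it suffices to prove injectivity. Let $g=\widehat K(z)g$ and $Z=\rho^{-1}g$. Then
\[
Z=\lim_{\varepsilon\downarrow0}(z+\varepsilon-iH_0)^{-1}BZ\qquad\text{in }\rho^{-1}L^2,
\]
and hence $(z-iH+P)Z=0$ in the sense of distributions. Applying $P$, we get $(z+1-iH)PZ=0$. Since $H$ is nilpotent on $\Ran P$ and $z+1\ne0$, this forces $PZ=0$.

Write $z=i\lambda$, $\mu=\alpha^2/2$ and $h=VZ$. Then $HZ=\lambda Z$. By local elliptic regularity each derivative of $Z$ grows at most polynomially, so $h$ is a Schwartz function. Taking Fourier transforms in $x$,
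\[
\hat Z_1=\lim_{\varepsilon\downarrow0}\frac{\hat h_1}{\lambda-i\varepsilon+\mu+|\xi|^2/2},\qquad
\hat Z_2=\lim_{\varepsilon\downarrow0}\frac{\hat h_2}{\lambda-i\varepsilon-\mu-|\xi|^2/2}.
\]
We claim that $Z\in L^2$. There are three cases.

If $\lambda\notin(-\infty,-\mu]\cup[\mu,\infty)$, the limiting denominators do not vanish, and the claim is clear.

If $\lambda=\pm\mu$, one component of $Z$ is a Schwartz function and the other is the Newtonian potential of one. So $Z=O((1+|x|)^{2-n})$, and $Z\in L^2$ because $\pm\mu$ are not resonances.

If $\lambda$ is real and $|\lambda|>\mu$, exactly one denominator vanishes, say the $l$-th, and it does so on the sphere $\Sigma=\{|\xi|^2=2(|\lambda|-\mu)\}$. The matrix $\sigma_3V$ is real and symmetric, so $\int\sigma_3h\cdot\bar Z\,dx$ is real. By Plancherel's theorem and the formula ${\rm Im}\,(x-i0)^{-1}=\pi\delta_0$, its imaginary part is a nonzero multiple of $\int_\Sigma|\hat h_l|^2$. Thus the Schwartz function $\hat h_l$ vanishes on $\Sigma$. The quotients above are then dominated by a fixed $L^2$ function, and the claim follows.

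Now suppose $Z\ne0$. Then $Z$ is an eigenfunction of $H$, so $\lambda=0$ and $Z\in\ker H\subset\Ran P$. This contradicts $PZ=0$.
\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{prop:liou}
If $Z\in L^\infty((-\infty,0)\times\R^n)$ and $Z(t)=\int_{-\infty}^te^{i(t-\tau)H_0}BZ(\tau)\,d\tau$ for almost every $t<0$, then $Z=0$.
\end{prop}

The integral converges absolutely in $L^2+L^\infty$, since $BZ$ is bounded in $L^1\cap L^2$.

\begin{proof}
Write $K*g(t)=\int_0^\infty K(\tau)g(t-\tau)\,d\tau$, and let $\|\cdot\|_-$ denote the norm of $L^2((-\infty,0);L^2)$. We first show that
\begin{equation}\label{causal}
\|g\|_-\les\|g-K*g\|_-\qquad\text{whenever }\|g\|_-<\infty .
\end{equation}
Extend $g$ by zero and let $h=g-K*g$ on $\R$. Then $g=\mathcal Mh$, where $\mathcal M$ is the Fourier multiplier in time with symbol $(1-\widehat K(i\lambda))^{-1}$. By Lemma~\ref{lem:inv}, this symbol extends to a bounded holomorphic function on the right half-plane. So $\mathcal M$ is bounded on $L^2(\R;L^2)$, and by the Paley--Wiener theorem it preserves the functions supported in $t\ge0$. Hence $g=\mathcal M(1_{t<0}h)$ for $t<0$, which gives \eqref{causal}.

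Now take $g=\rho Z$. It is bounded with values in $L^2$, and $g=K*g$. For $\varepsilon>0$, the function $g_\varepsilon=e^{\varepsilon t}g$ has $\|g_\varepsilon\|_-<\infty$, and
\[
(g_\varepsilon-K*g_\varepsilon)(t)=e^{\varepsilon t}\int_0^\infty(1-e^{-\varepsilon\tau})K(\tau)g(t-\tau)\,d\tau .
\]
By \eqref{Kdec}, the $L^2_x$ norm of the right-hand side is $O(\varepsilon^{1/2}e^{\varepsilon t})$. Its $\|\cdot\|_-$ norm is therefore bounded independently of $\varepsilon$. By \eqref{causal} so is $\|g_\varepsilon\|_-$, and monotone convergence gives $\|g\|_-<\infty$. Applying \eqref{causal} to $g$ itself, we conclude that $g=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

We use the local smoothing estimate for the free equation~\cite{CS}: for every $A>0$ and every unit cube $Q$,
\[
\|(1-\Delta)^{1/4}S(t)f\|_{L^2((-A,0)\times Q)}\le C_A\|f\|_2.
\]
Apply its dual to each function $1_Q\nabla^kg$ with $k\le s$, and sum over $Q$. This gives
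\begin{equation}\label{smooth}
\Big\|\int_{-A}^0S(-\tau)g(\tau)\,d\tau\Big\|_{H^{s+1/2}}\le C_A\sum_Q\|g\|_{L^2((-A,0);H^s(Q))}.
\end{equation}

Suppose the theorem is false. Then along a sequence $\delta=\delta_\nu\to0$ there are $T$, $q_j$, $R$, $U$, all depending on $\nu$, that satisfy \eqref{slow}, \eqref{volt} and
\[
\sup_{[0,T]}\omega\|R\|_{X^\infty}=1,\qquad\sup_{[0,T]}\omega\|U\|_{X^\infty}\le\delta .
\]
Below, $C$ is independent of $\nu$ and $A$.

{\em Step 1: the distant past is negligible.} For $0\le\tau\le t$ we have $\omega(t)\les\omega(\tau)+\delta^{n/2}(t-\tau)^{n/2}$. Hence for $t\ge A\ge1$,
\begin{equation}\label{tail}
\int_0^{t-A}\frac{\omega(t)\,d\tau}{(1+t-\tau)^{n/2}\,\omega(\tau)}\les\int_A^\infty\frac{d\tau}{\tau^{n/2}}+\delta^{\frac n2}\int_0^\infty\frac{d\tau}{\omega(\tau)}\les A^{-\frac12}+\delta^{\frac12}.
\end{equation}
Choose a time $t_\nu$ and a cube on which $\omega(t_\nu)R(t_\nu)$ has $H^s$ norm at least $\frac12$. A lattice translation only shifts the centers $y_j$, so we may take this cube to be a fixed one, $Q_0$. For $-t_\nu\le t\le0$ set
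\[
u_\nu(t)=\omega(t_\nu)R(t_\nu+t),\qquad q_j^\nu(t)=q_j(t_\nu+t),\qquad g_\nu(t)=\sum_jB_{q_j^\nu(t)}u_\nu(t),
\]
and set $u_\nu=g_\nu=0$ for $t<-t_\nu$. Note that $\omega(t_\nu)\le\omega(|t|)\,\omega(t_\nu+t)$. Combining this with \eqref{volt}, \eqref{disp}, \eqref{Bloc} and \eqref{tail}, we obtain for all $t\le0$ and $A\ge1$
\begin{gather}
\|u_\nu(0)\|_{H^s(Q_0)}\ge\tfrac12,\qquad\|u_\nu(t)\|_{X^\infty}\le\omega(|t|),\label{unu}\\
\Big\|u_\nu(t)-\int_{t-A}^tS(t-\tau)g_\nu(\tau)\,d\tau\Big\|_{X^\infty}\le C\omega(|t|)\big(A^{-\frac12}+\delta_\nu^{\frac12}\big).\label{window}
\end{gather}
Here $\omega(|t|)=(1+\delta_\nu|t|)^{n/2}\to1$ locally uniformly.

{\em Step 2: the weak limit vanishes.} Along a subsequence, $u_\nu$ converges weak-$*$ in $L^\infty((-A,0)\times\R^n)$ for every $A$. By \eqref{unu}, the limit $u$ belongs to $L^\infty((-\infty,0)\times\R^n)$. The mutual distances of the centers tend to infinity. So along a further subsequence one of the following occurs.
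\begin{itemize}
\item[(a)] $|y_k^\nu(0)|\to\infty$ for all $k$. In this case put $B(t)=0$.
\item[(b)] $|y_k^\nu(0)|\to\infty$ for all $k$ except one index $j$, and $q_j^\nu(0)$ converges, the phase being taken modulo $2\pi$. In this case let $q(t)$ be the path of defect zero that starts at this limit, and put $B(t)=B_{q(t)}$.
\end{itemize}
In case (b), the path $q$ has $\alpha=\alpha_j^0$. Moreover, \eqref{defect} and \eqref{slow} show that $q_j^\nu-q\to0$ uniformly on $[-\min(A,t_\nu),0]$ for each $A$. In both cases the speeds $|\dot y_k^\nu|$ are bounded, so the remaining centers tend to infinity uniformly on these intervals.

It follows that for every test function $\varphi$,
\[
\sum_kB_{q_k^\nu(t)}^*\varphi-B(t)^*\varphi\to0\qquad\text{in }L^1_x,
\]
uniformly on the same intervals. Hence $g_\nu\to g:=B(t)u$ in the sense of distributions. By \eqref{Bloc} and \eqref{unu}, $g_\nu$ is bounded in $L^2((-A,0);H^s)$, so the convergence is also weak in that space. We may therefore pass to the limit in \eqref{window}, and find
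\[
\Big\|u(t)-\int_{t-A}^tS(t-\tau)g(\tau)\,d\tau\Big\|_{L^\infty}\le CA^{-\frac12}\qquad\text{for almost every }t<0.
\]
Letting $A\to\infty$ through the integers, we get $u(t)=\int_{-\infty}^tS(t-\tau)B(\tau)u(\tau)\,d\tau$.

In case (a) this says that $u=0$. In case (b), formula \eqref{frame} with $m=0$ gives
\[
S(t-\tau)T_{q(\tau)}=T_{q(t)}\,e^{\frac i2(t-\tau)(\Delta-\alpha^2)}.
\]
So the pair formed by $T_{q(t)}^{-1}u(t)$ and its conjugate satisfies the hypothesis of Proposition~\ref{prop:liou}, and again $u=0$. In both cases $g=0$.

{\em Step 3: strong convergence.} Fix $A$ and let $J_\nu=\int_{-A}^0S(-\tau)g_\nu(\tau)\,d\tau$. By Step 2, $J_\nu\rightharpoonup0$ in $H^s$. During the time interval $[-A,0]$ each center moves by $O(A)$. Thus \eqref{Bloc} and \eqref{unu} give
\[
\|g_\nu(\tau)\|_{H^s(Q)}\le C_A\sum_ke^{-\kappa\,\dist(y_k^\nu(0),Q)},\qquad-A\le\tau\le0 .
\]
By \eqref{smooth}, $J_\nu$ is bounded in $H^{s+1/2}$. Rellich's theorem now shows that $J_\nu\to0$ in $H^s(Q_0)$. Taking $t=0$ in \eqref{window} and using \eqref{unu}, we arrive at $\frac12\le CA^{-1/2}$. This is false for large $A$, and the theorem follows.\qed

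\section{Verification of the hypotheses for a particular class of nonlinearities}\label{sec:ver}

Theorem~\ref{thm:1} follows from Theorem~\ref{thm:2} and the next proposition, applied at each $\alpha_j^0$.

\begin{prop}
Let $\alpha_0>0$ and let $\beta=\beta_\theta$ be as in \eqref{betatheta}. If $\theta$ is small enough, then for $\alpha$ near $\alpha_0$ the variational ground state is unique, and these ground states satisfy \eqref{prof}, \eqref{conv} and $\dim\ker H=n+1$.
\end{prop}

In this section all functions are real. Put $F_\theta(u)=\beta_\theta(u^2)u$ and $F_0(u)=|u|^{p-1}u$. Since $\cL(a+ib)=L_-b-iL_+a$, where
\[
L_+=\tfrac12(\alpha^2-\Delta)-F_\theta'(\phi),\qquad L_-=\tfrac12(\alpha^2-\Delta)-\beta_\theta(\phi^2),
\]
we have $\dim\ker H=\dim\ker L_++\dim\ker L_-$.

We use the following classical facts. By \cite{BL}, the minimum $J$ of $\|\nabla u\|_2^2$ under the constraint
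\[
\cW[u]:=\int_{\R^n}\Big(\int_0^{u(x)}F_\theta(\tau)\,d\tau-\frac{\alpha^2}4u(x)^2\Big)dx=1
\]
is positive, and is attained at a positive radial function. For any such minimizer $u$, the function $\phi=u(\lambda^{-1/2}\,\cdot)$ with $\lambda=\frac{n-2}{4n}J$ solves \eqref{ell} and decays exponentially. These $\phi$ are the variational ground states. For $\theta=0$ and $\alpha=\alpha_0$, equation \eqref{ell} has only one positive radial $H^1$ solution $\phi^0$, see \cite{Kw}. The kernel of its operator $L_+$ is spanned by $\pa_1\phi^0,\dots,\pa_n\phi^0$, see \cite{W}, \cite{CGNT}.

\begin{proof}
{\em Step 1: ground states tend to $\phi^0$ in $H^1$ as $(\theta,\alpha)\to(0,\alpha_0)$.} Take a sequence $(\theta_k,\alpha_k)\to(0,\alpha_0)$, with corresponding $\cW_k$, $J_k$ and minimizers $u_k$. The index $0$ refers to $(0,\alpha_0)$. By dilation,
\begin{equation}\label{dil}
\|\nabla u\|_2^2\ge J_k\,\cW_k[u]^{1-\frac2n}\qquad\text{whenever }\cW_k[u]>0,
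\end{equation}
and the same holds for $k=0$. Since $\cW_k[u]\to\cW_0[u]$ for fixed $u$, this implies $\limsup J_k\le J_0$. As $|F_\theta|\le|F_0|$, the constraint and Sobolev's inequality give
\[
\frac{\alpha_k^2}4\|u_k\|_2^2\le\frac1{p+1}\|u_k\|_{p+1}^{p+1}\le\frac{\alpha_k^2}8\|u_k\|_2^2+C\|\nabla u_k\|_2^{\frac{2n}{n-2}}.
\]
So $u_k$ is bounded in $H^1$. The embedding $H^1_{\rm rad}\subset L^{p+1}$ is compact~\cite{Str}. Hence a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^{p+1}$. Using $|F_\theta|\le|F_0|$ once more,
\[
\cW_0[u]\ge\limsup\cW_0[u_k]\ge\liminf\cW_0[u_k]\ge1,\qquad\|\nabla u\|_2^2\le\liminf J_k\le\limsup J_k\le J_0 .
\]
By \eqref{dil} with $k=0$, all these inequalities are equalities. Thus $\|\nabla u_k\|_2\to\|\nabla u\|_2$ and $\|u_k\|_2\to\|u\|_2$, so $u_k\to u$ in $H^1$. The limit is a nonnegative radial minimizer, and it is positive by the maximum principle. Since $J_k\to J_0$, the rescaled functions converge to $\phi^0$.

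{\em Step 2: perturbation.} With $h=f(u^2)/(\theta+f(u^2))\in[0,1]$ one computes
\[
F_\theta'(u)=|u|^{p-1}\Big(ph+2\,\frac{u^2f'(u^2)}{f(u^2)}\,h(1-h)\Big).
\]
So $|F'_\theta(u)|\les|u|^{p-1}$, and $F_\theta'(u)$ is continuous in $(\theta,u)\in[0,1]\times\R$. We combine dominated convergence with the embedding $H^1\subset L^{p+1}$. This shows that the map $u\mapsto\frac12(\alpha^2-\Delta)u-F_\theta(u)$ from $H^1$ to $H^{-1}$, and its derivative $L_+$, are continuous in $(\theta,\alpha,u)$.

The operator $L_+$ is Fredholm of index zero, and at $(0,\alpha_0,\phi^0)$ it is invertible on radial functions. By the implicit function theorem, for $(\theta,\alpha)$ near $(0,\alpha_0)$ there is exactly one radial solution $\phi$ near $\phi^0$. By Step 1, it is the ground state. Both $\phi$ and $\pa_\alpha\phi=-\alpha L_+^{-1}\phi$ are continuous in $(\theta,\alpha)$. At $\theta=0$, scaling gives $\|\phi\|_2^2=C\alpha^{\frac4{p-1}-n}$, and the exponent is positive. Hence \eqref{conv} holds for small $\theta$.

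The dimension of the kernel of a Fredholm operator is upper semicontinuous, so $\dim\ker L_+\le n$. The functions $\pa_k\phi$ give equality. Since $L_-\phi=0$ and $\phi>0$, zero is the lowest eigenvalue of $L_-$, and it is simple. Therefore $\dim\ker H=n+1$.

{\em Step 3: localization.} Fix a small $\theta>0$. By elliptic regularity, $\phi_{\alpha_0}$ and all its derivatives decay exponentially. For small $\kappa$, it thus belongs to the Banach algebra of radial $u$ with $e^{2\kappa\sqrt{1+|x|^2}}u\in H^s$. On this algebra the equation $u=2(\alpha^2-\Delta)^{-1}F_\theta(u)$ is smooth in $(\alpha,u)$. Its linearization at $\phi_{\alpha_0}$ is the identity plus a compact operator, and is injective by Step 2. So the implicit function theorem shows that $\alpha\mapsto\phi_\alpha$ is smooth near $\alpha_0$ with values in this algebra. The equation gains two derivatives, so the same is true with $s$ replaced by any larger integer. This proves \eqref{prof}.
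\end{proof}

\end{document}
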